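# Faster Sumcheck Provers with Small Space

Claude

*Autonomous unpublished manuscript*

## Abstract

The sumcheck prover for a product of multilinear polynomials, given as tables with $N$ entries, runs in linear time if it can store the tables. With space $N^{1-\varepsilon}$ the best known time is $O(N\log\log N)$, due to Baweja et al., who also proved a matching conditional lower bound for a restricted class of provers.

We show that this bound is not optimal for a product of two polynomials. Over every field there is a deterministic streaming prover with time $O(N(k+\log\log\log N))$ and space $O(N^{1/k}+\log N)$, for every $1\le k\le\log N$. It sends exactly the messages of the standard protocol.

We also prove two conditional lower bounds for algebraic streaming provers with space $N^{1-\varepsilon}$. For two factors, $\Omega(N\log\log\log N)$ time is necessary unless the known bound on $\omega(1,\lambda,1)-\lambda-1$ can be improved superpolynomially in $\lambda$. For three or more factors, $\Omega(N\log\log N)$ time is necessary unless the matrix multiplication exponent is $2$.

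## 1 Introduction

The sumcheck protocol [12] is the main component of many fast proof systems, and its standard prover uses memory proportional to the number $N$ of terms being summed. What happens when that much memory is not available? How often must the prover go back to its input and recompute? Does the answer depend on how many polynomials are multiplied together?

For a single multilinear polynomial, Chiesa et al. [6] obtained time $O(kN)$ with space about $N^{1/k}$. Most applications, however, involve a product. For products, Baweja et al. [3] obtained time $O(N(k+\log\log N))$ in the same space. They also showed that the $\log\log N$ factor is necessary for provers that they call natural, under a hardness assumption about multiplying multilinear polynomials. This leaves open whether the factor is necessary for all provers.

We show that for two factors it is not, and we give evidence that for three factors it is. Table 1 lists the results. We write $\omega$ for the exponent of matrix multiplication, $\omega(1,\lambda,1)$ for the exponent of multiplying a $K\times K^\lambda$ matrix by a $K^\lambda\times K$ matrix, and
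$$\Delta(\lambda)=\omega(1,\lambda,1)-\lambda-1.$$

**Table 1.** Streaming sumcheck provers († marks the main results). The lower bounds are for algebraic provers, defined in Section 2.

| factors | time | space | assumption | source |
|---|---|---|---|---|
| 1 | $O(kN)$ | $O(N^{1/k}+\log N)$ | none | [6] |
| any constant | $O(N(k+\log\log N))$ | $O(N^{1/k}+\log N)$ | none | [3] |
| 2 | $O(N(k+\log\log\log N))$ † | $O(N^{1/k}+\log N)$ | none | Section 6 |
| 2 | $O(N\log^*N)$ | $O(N/2^{(\log N)^{1-\varepsilon}})$ | none | Appendix A |
| 2 | $\Omega(N\log\log\log N)$ † | $N^{1-\varepsilon}$ | $\Delta(\lambda)\ge\lambda^{-O(1)}$ | Section 3 |
| 3 or more | $\Omega(N\log\log N)$ † | $N^{1-\varepsilon}$ | $\omega>2$ | Section 3 |

For two factors, one pass over the input prepares a window of several rounds by computing all inner products between two short lists of long vectors. In earlier provers the windows grow geometrically. We compute the inner products with an explicit algorithm for thin matrix products, which lets the windows grow much faster. The improvement is asymptotic, and the constants are too large for practical use.

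For the lower bounds, we show that a prover that goes many rounds without reading its input yields a low-rank decomposition of a specific tensor. With two factors this tensor contains a thin matrix product. With three factors it contains many independent copies of an arbitrary tensor. Under the assumptions in the table, the optimal overhead for one, two and three factors is therefore $\Theta(1)$, $\Theta(\log\log\log N)$ and $\Theta(\log\log N)$, respectively. We do not prove any unconditional superlinear lower bound.

**Related Work.** The linear-time prover appears in [18, 20], and a prover with logarithmic space and time $O(N\log N)$ follows from [8]. Preparing several rounds in one pass is the approach of [3, 6], and precomputing sums of products of table entries also appears in [2]. Dao et al. [9] give further savings for streaming provers and for products of many factors. We know of no earlier prover for two arbitrary tables with space $N^{1-\varepsilon}$ and time $o(N\log\log N)$.

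Lotti and Romani [11] proved $\Delta(\lambda)=O(1/\log\lambda)$. After OpenAI's proof that $\omega\le9/4$ [13], Uznański [19] obtained $\Delta(\lambda)\le1/(4\lambda)$ for $\lambda\ge1$, and Amanov, van den Berg and Zuiddam [1] proved this over every field. Pass [14] gave a constructive proof of the bound $9/4$. These statements concern a fixed shape as the size tends to infinity. Our prover needs shapes that vary with $N$, with control of the lower-order terms, the space and the set-up time. Section 5 supplies such a bound and does not improve any exponent. Its packing step adapts two constructions of [13]: the decomposition of polynomial multiplication into sectors (Lemma 4.2 there) and the separation of blocks that share variables (Proposition 3.1 there).

Our lower bounds use Strassen's technique of taking homogeneous parts [17], and hashing into progression-free sets as in Coppersmith and Winograd [7]. The introduction of [21] reports recent claims of an arithmetic lower bound that would imply $\omega>2$. That would make our bound for three factors unconditional over the fields covered. We have not checked those claims and do not use them.

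## 2 Model and Preliminaries

Let $\mathbb F$ be a field and $N=2^n$. Logarithms are binary, and $[h]=\{0,\dots,h-1\}$. For vectors $v$ and $a$ we write $v^a=\prod_i v_i^{a_i}$, with $0^0=1$.

The input consists of $d$ multilinear polynomials $f_1,\dots,f_d$ in $n$ variables, each given by its table of values on $\{0,1\}^n$. In round $i=1,\dots,n$ the prover knows challenges $r_1,\dots,r_{i-1}\in\mathbb F$. It sends the coefficients of
$$g_i(X)=\sum_{b\in\{0,1\}^{n-i}}\ \prod_{\ell=1}^d f_\ell(r_1,\dots,r_{i-1},X,b)$$
and then receives $r_i$.

A *streaming prover* reads the tables in passes. A pass takes place within one round and scans all entries, with the first variable changing fastest, at cost $\Theta(N)$. *Time* counts field operations and operations on words of $O(\log N)$ bits. *Space* counts stored field elements and words. The prover knows the characteristic of $\mathbb F$.

For lower bounds we consider *algebraic provers*. Such a prover is a straight-line program with operations $+,-,\times$ and constants from $\mathbb F$, divided into $n$ rounds. Its messages must be correct as polynomials in the table entries and challenges. It has space $S$ if it carries at most $S$ values from each round to the next. A *reading round* is one in which it accesses a table, in any order. A streaming prover with $P$ reading rounds takes time $\Omega(PN)$. All provers constructed below are algebraic, since their control flow is independent of the data and they divide only by constants.

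Tensor rank $\operatorname{rk}$ and all exponents are taken over the algebraic closure of $\mathbb F$. A *restriction* of a tensor is obtained by a linear substitution within each of its three groups of variables, and it cannot have larger rank. The *asymptotic rank* of $\mathcal T$ is $\widetilde{\operatorname{rk}}(\mathcal T)=\lim_e\operatorname{rk}(\mathcal T^{\otimes e})^{1/e}$. We write $\langle\kappa,M,\kappa\rangle$ for the tensor of a $\kappa\times M$ by $M\times\kappa$ matrix product. We use two standard facts.

- **(F1)** $\omega(1,\log_\kappa M,1)\le\log_\kappa\operatorname{rk}\langle\kappa,M,\kappa\rangle$ (see [11]), and $\widetilde{\operatorname{rk}}\langle2,2,2\rangle=2^\omega$.
- **(F2)** If the direct sum of $M$ copies of $\mathcal T$ has rank at most $cM$ for an integer $c$, then $\widetilde{\operatorname{rk}}(\mathcal T)\le c$.

For (F2), note that $M$ copies of $\mathcal T^{\otimes(e+1)}$ are a restriction of $cM$ copies of $\mathcal T^{\otimes e}$. By induction, $M$ copies of $\mathcal T^{\otimes e}$ have rank at most $c^eM$.

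## 3 Lower Bounds

Both lower bounds come from a long interval of rounds in which the prover does not read. We first bound the rank of a tensor associated with the interval, and then find useful restrictions of it.

Let $d\in\{2,3\}$, $w\ge2$ and $j+w\le n$. Define
$$\Psi=\sum_{b\in\{0,1\}^{n-j-w}}\ \sum_{a_1,\dots,a_d\in\{0,1\}^w}z[a_1+\dots+a_d]\prod_{\ell=1}^d x_\ell[a_\ell,b],$$
where the vectors $a_\ell$ are added over the integers. For $d=2$ we regard $\Psi$ as a trilinear form in $x_1,x_2,z$. For $d=3$ we fix $z$ to arbitrary constants and regard it as a trilinear form in $x_1,x_2,x_3$.

**Lemma 1.** *If an algebraic prover with $T$ instructions and space $S$ does not read in rounds $j+2,\dots,j+w$, then $\operatorname{rk}\Psi\le6T+3\cdot2^wS$.*

*Proof.* Give the prover the polynomials defined by $f_\ell(u,v,b)=\sum_a x_\ell[a,b]v^a$ for Boolean $b$, where $u$ has $j$ coordinates and $v$ has $w$. Each entry of table $\ell$ is a linear form in $x_\ell$. Set $r_1=\dots=r_j=0$. Let $y_1,\dots,y_S$ be the values carried out of round $j+1$, viewed as polynomials in $x$.

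Let $Q_\delta(x)$ be the coefficient of $z[\delta]$ in $\Psi$. For a constant vector $v$, continuing with challenges $v_1,\dots,v_{w-1}$ gives
$$g_{j+w}(v_w)=\sum_\delta Q_\delta(x)\,v^\delta.$$
The left side is a polynomial in $y_1,\dots,y_S$, because the prover has not read again. By interpolation over $v$, so is every $Q_\delta$.

Let $U_\ell$ be the subspace of vectors $x_\ell$ on which the $x_\ell$-part of the linear term of every $y_i$ vanishes. It has codimension at most $S$. On $U=U_1\times\dots\times U_d$, all terms of $y_i-y_i(0)$ have degree at least two, so a product of two such differences has no terms of degree below four. Each $Q_\delta$ has degree one in each of the $d\le3$ groups of variables. Hence on $U$ it is a linear combination of the parts of $y_1,\dots,y_S$ that have degree one in each group.

Fix two of the groups. The part of a product that is bilinear in these groups is a linear combination of the corresponding parts of its factors, plus two products of linear forms. By induction over the program, all such bilinear parts lie in the span of $2T$ rank-one bilinear forms. For $d=2$ this shows that $\Psi$ has rank at most $2T$ on $U$.

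For $d=3$ the three pairs of groups give $6T$ rank-one bilinear forms. The trilinear part of a product is a linear combination of the trilinear parts of its factors, plus products of a bilinear part with a linear part. So any linear combination of trilinear parts is a sum of these $6T$ forms, each multiplied by a linear form in the remaining group. Thus $\Psi$ has rank at most $6T$ on $U$.

Finally, choose for each $U_\ell$ a complement spanned by at most $S$ coordinate vectors. Project $x_\ell$ onto $U_\ell$ along this complement, one group at a time. Each step changes the tensor by at most $S$ terms. Each term is a linear form times a coordinate slice of $\Psi$, composed with the earlier projections. The slice at $x_\ell[a,b]$ involves only $2^w$ variables of any other group $x_{\ell'}$, so its rank is at most $2^w$. The total change has rank at most $d\cdot2^wS$. ∎

**Lemma 2.** *For all large $w$ there are integers $\kappa=\Theta(2^{w/10})$ and $m$ with $m\kappa\ge2^{w-O(\sqrt w)}$, and for each $\ell\le d$ there are $m$ disjoint sets $A_{\ell,\tau}\subseteq\{0,1\}^w$ of size $\kappa$, with the following property. If $a_\ell\in A_{\ell,\tau}$ for a common $\tau$, if $a'_\ell\in\bigcup_{\tau'}A_{\ell,\tau'}$, and if $\sum_\ell a_\ell=\sum_\ell a'_\ell$, then $a_\ell=a'_\ell$ for every $\ell$.*

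*Proof.* Take a prime $p$ between $2^{0.9w}$ and $2^{0.9w+2}$, and put $\mu=2^w/p$. Behrend's construction [4] gives a set $Z\subseteq\mathbb Z_p$ of size $p\,2^{-O(\sqrt w)}$ in which $\tau_1+\dots+\tau_d=d\tau$ forces $\tau_1=\dots=\tau_d=\tau$. Its elements are integers below $p/d$ whose digit vectors lie on a sphere, with digits small enough that adding $d$ of them causes no carry.

Choose $\xi\in\mathbb Z_p^w$ and $\beta_1,\dots,\beta_d\in\mathbb Z_p$ uniformly and independently. For $\tau\in Z$, let $A_{\ell,\tau}$ be the set of $a$ with hash value $\langle\xi,a\rangle+\beta_\ell=\tau$. The sum of the hash values of a tuple depends only on $\sum_\ell a_\ell$. So in the situation of the lemma, every $a'_\ell$ lies in $A_{\ell,\tau}$ for the same $\tau$. It remains to remove collisions within one class $\tau$, where we record a collision by the positions in which its two tuples differ.

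For two given positions there are at most $6^w$ solutions of $a_1+a_2=a_1'+a_2'$ with $a_1\ne a_1'$. Each falls in class $\tau$ with probability $p^{-3}$.

For three positions there are at most $20^w$ solutions. The three differences $a_\ell-a'_\ell$ are nonzero vectors in $\{-1,0,1\}^w$ with sum zero. If the first two were proportional modulo $p$, they would be equal or opposite, and the third would have an entry $\pm2$ or be zero. So they are independent, and the solution falls in class $\tau$ with probability $p^{-5}$.

The expected number of collisions in class $\tau$ is therefore at most
$$\mu\left(3\cdot3^w/p^2+10^w/p^4\right)=o(\mu).$$
By pairwise independence, $|A_{\ell,\tau}|$ has mean $\mu$ and variance at most $\mu$. Hence with probability at least $1/2$, all $d$ sets of the class have size at least $\mu/2$ and the class has at most $\mu/4$ collisions. Fix a choice for which this holds for $m\ge|Z|/2$ classes, and discard the others. Delete one element from each collision, and trim each set to size $\kappa=\lfloor\mu/4\rfloor$. ∎

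Fix $0<\varepsilon<1$. Call an algebraic prover *small* if it has space at most $N^{1-\varepsilon}$ and at most $N\log N$ instructions.

**Corollary 1.** *Suppose a small prover does not read in rounds $j+1,\dots,j+w$, where $j\ge\sqrt n$, $w\le\varepsilon n$ and $w$ is large. Take $\kappa,m$ from Lemma 2, and let $M=m2^{n-j-w}$.*

1. *If $d=2$, then $\operatorname{rk}\langle\kappa,M,\kappa\rangle\le\kappa M2^{O(j)}$.*
2. *If $d=3$, then every $\kappa\times\kappa\times\kappa$ tensor has asymptotic rank at most $\kappa2^{O(j)}$.*

*The implied constants are absolute.*

*Proof.* Lemma 1 gives $\operatorname{rk}\Psi\le9nN$. This is at most $\kappa M2^{O(j)}$, because $\kappa M\ge N2^{-j-O(\sqrt w)}$ and $j\ge\sqrt n$.

Set $x_\ell[a,b]=0$ unless $a\in\bigcup_\tau A_{\ell,\tau}$. Set $z[\delta]=0$ unless $\delta$ is the sum of a tuple within one class. By Lemma 2 only tuples within a class survive, and each has its own entry of $z$. Identify every $A_{\ell,\tau}$ with $[\kappa]$, and give corresponding entries of $z$ the same value in all classes.

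For $d=2$ the result is $\langle\kappa,M,\kappa\rangle$, with inner index $(\tau,b)$. For $d=3$ it is the direct sum, over $(\tau,b)$, of $M$ copies of any chosen tensor, and (F2) applies. ∎

**Three factors.** Here an interval that is long compared with the number of preceding rounds is enough. The result extends to more factors by setting the others to $1$.

**Theorem 1 (Three-Factor Lower Bound).** *Suppose that along an infinite sequence of sizes $N$ there are small provers for $d=3$ with $o(\log\log N)$ reading rounds. Then for every $\nu$, every $\nu\times\nu\times\nu$ tensor has asymptotic rank at most $\nu$. In particular, $\omega=2$.*

*Proof.* Fix an integer $C\ge2$, and let $j_i=\lceil\sqrt n\rceil(C+1)^i$. There are $\Omega(\log n)$ disjoint intervals $(j_i,j_{i+1}]$ with $j_{i+1}\le\varepsilon n$. For large $N$ in the sequence, one of them has no reading round. Apply Corollary 1 with $j=j_i$ and $w=Cj$. Every $\kappa\times\kappa\times\kappa$ tensor then has asymptotic rank at most $\kappa^{1+O(1/C)}$.

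Let $\mathcal T$ be a $\nu\times\nu\times\nu$ tensor with $\nu\ge2$, and put $e=\lfloor\log_\nu\kappa\rfloor$. Applying the bound to $\mathcal T^{\otimes e}$ gives
$$\widetilde{\operatorname{rk}}(\mathcal T)^e\le\nu^{(e+1)(1+O(1/C))}.$$
Letting first $N$ and then $C$ tend to infinity gives $\widetilde{\operatorname{rk}}(\mathcal T)\le\nu$. For $\mathcal T=\langle2,2,2\rangle$ this says $2^\omega\le4$. ∎

Over $\mathbb C$ the conclusion includes the asymptotic rank conjecture, which is incompatible with the set cover conjecture [5, 15]. So over $\mathbb C$ the set cover conjecture can replace the assumption $\omega>2$.

**Two factors.** This case needs much longer intervals, and fewer of them fit.

**Theorem 2 (Two-Factor Lower Bound).** *Suppose that along an infinite sequence of sizes $N$ there are small provers for $d=2$ with $o(\log\log\log N)$ reading rounds. Then for every $C>0$ there are arbitrarily large $\lambda$ with $\Delta(\lambda)\le\lambda^{-C}$.*

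*Proof.* Let $\lambda_i=2^{(C+2)^i}$ and $j_i=\lceil n/\lambda_i\rceil$. There are $\Omega(\log\log n)$ indices $i$ with $\log n\le\lambda_i$ and $\lambda_{i+1}\le\sqrt n$. For large $N$ in the sequence, one of the corresponding intervals $(j_{i+1},j_i]$ has no reading round.

Apply Corollary 1 with $j=j_{i+1}$ and $w=j_i-j_{i+1}=\Theta(n/\lambda_i)$. Since $\log M=n-o(n)$, we have $\lambda:=\log_\kappa M=\Theta(\lambda_i)$. By (F1),
$$\Delta(\lambda)=O(j/w)=O(\lambda_i/\lambda_{i+1})=O(\lambda^{-C-1}).$$
The claim follows because $\lambda=\Omega(\log n)$ tends to infinity. ∎

## 4 Upper Bounds

Our provers work in phases. A *phase of width $w$* begins when $j$ challenges are known, makes one pass, and answers rounds $j+1,\dots,j+w$. For two factors, a phase reduces to a matrix product.

**Lemma 3.** *Let $d=2$, $j+w\le n$ and $K=2^w$. Suppose that for $K\times M$ matrices $A,B$ we can compute $AB^{\mathsf T}$ in time $T_0$ and space $S_0$, counting the inputs and output. Then a phase of width $w$ takes space $O(S_0+n)$ and time*
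$$O\left(N+\left\lceil\frac{N}{2^jKM}\right\rceil T_0\right).$$

*Proof.* Write $r=(r_1,\dots,r_j)$. For $a\in\{0,1\}^w$ and $b\in\{0,1\}^{n-j-w}$, the value $f_\ell(r,a,b)$ is determined by a run of $2^j$ consecutive table entries. We compute it with a binary tree whose nodes at height $i$ map $(u,v)$ to $(1-r_i)u+r_iv$. With a stack of $O(j+1)$ values, this takes $O(N)$ time over the whole pass.

These values form two matrices with rows $a$ and columns $b$, and they arrive column by column. Multiply them $M$ columns at a time, padding the last batch with zeros, and accumulate
$$\Gamma[a,a']=\sum_b f_1(r,a,b)\,f_2(r,a',b).$$
Let $\chi_0(X)=1-X$ and $\chi_1(X)=X$. By multilinearity, the next message is
$$g_{j+1}(X)=\sum_{a\in\{0,1\}^{w-1}}\ \sum_{c,c'\in\{0,1\}}\chi_c(X)\chi_{c'}(X)\,\Gamma[ca,c'a].\tag{1}$$
When $r_{j+1}$ arrives, replace $\Gamma$ by the matrix with entries
$$\sum_{c,c'}\chi_c(r_{j+1})\chi_{c'}(r_{j+1})\,\Gamma[ca,c'a'].$$
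This is the matrix $\Gamma$ for $j+1$ challenges and width $w-1$. Repeating answers all $w$ rounds in further time $O(K^2)=O(T_0)$. ∎

**Plain phases.** Taking $M=1$ and computing outer products directly gives $T_0,S_0=O(K^2)$. Such a phase takes time $O(N)$ when $w\le\max(1,j)$. The number of completed rounds can thus double in each phase until the space limit is reached, which recovers the time bound $O(N(k+\log\log N))$ of [3].

**Wider phases.** Lemma 3 allows the matrix product to cost $2^j$ operations per input entry. To take $w$ much larger than $j$, we need a cost per entry of $2^{o(w)}$, with a batch small enough to store. The next section provides this.

## 5 Thin Matrix Products

The following theorem trades the cost per entry against the batch size, uniformly in both parameters.

**Theorem 3.** *There is an absolute constant $c$ with the following property. For every field and all integers $w\ge1$ and $t\ge2$, with $K=2^w$, there is an explicit $M$ such that $AB^{\mathsf T}$ can be computed deterministically for $K\times M$ matrices $A,B$ in time and space at most*
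$$\min\left\{(tw)^c\,t^{cw/t}\cdot KM,\ \ t^{ctw}\right\}.$$
*The bound includes all set-up.*

For example, $t=w$ gives time $KM(\log K)^{O(1)}$ with $M$ quasi-polynomial in $K$.

**Overview.** We first combine the $K$ rows of each matrix into a few larger arrays, from which short filters recover each row. All $K^2$ inner products can then be read from correlations of these arrays at small offsets. The arrays for $A$ and $B$ are enlarged in different directions, so one correlation alone is wasteful. We therefore pack many of them into a single cyclic correlation.

Let $q$ be the least power of $3$ that is at least $2t+1$, using powers of $5$ instead in characteristic $3$. Write $q=2h+1$, so that $t\le h\le5t+2$, and let $p=q^2$. Let $s$ be the least integer with $(1+1/h)^s\ge K$. Then
$$1\le s\le hw,\qquad K\le(1+1/h)^s\le2K,\qquad K\le2^s.\tag{2}$$
The cyclic correlation is over the group
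$$G=\mathbb Z_q^{2s}\times\mathbb Z_p^{2s},\qquad |G|=q^{6s}.$$
In this section $O^*(\cdot)$ hides a fixed polynomial in $tw$.

**The coefficient ring.** We need a subfield with at least $K'=\max(K,h+1)$ known elements, and a root of unity.

If the prime field of $\mathbb F$ has at least $K'$ elements, let $R_0=\mathbb F$. Otherwise let $R_0=\mathbb F[Y]/(\pi)$, where $\pi$ is irreducible over the prime field and has the least degree that gives a subfield with at least $K'$ elements. Exhaustive search with trial division finds $\pi$ in time $O^*(K'^3)=O^*(|G|)$.

Let $R=R_0[\zeta]/(\Phi_p(\zeta))$, where $\Phi_p$ is the $p$-th cyclotomic polynomial. Then $p$ is invertible in $R$, and $\sum_{i\in[p]}\zeta^{ie}=0$ whenever $p\nmid e$. So the Fourier transforms on $\mathbb Z_p$ and $\mathbb Z_q$ are invertible over $R$. Each operation in $R$ costs $O^*(1)$. We divide only by nonzero elements of the subfield.

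**Combining the rows.** The next lemma stores $K$ arrays of side $h$ in $D$ arrays of side $h+1$, where $D=\lceil s\log(h+1)\rceil+2$.

**Lemma 4.** *After set-up time $O^*(K(h+1)^{2s})$ we have filters $\varphi_{i,e}:\{0,1\}^s\to R$, for $i\in[K]$ and $e\in[D]$, with the following property. Given arrays $a_i:[h]^s\to R$, we can compute in time $O^*((h+1)^s)$ arrays $\hat a_e:[h+1]^s\to R$ such that*
$$a_i[x]=\sum_{e\in[D]}\ \sum_{\delta\in\{0,1\}^s}\varphi_{i,e}[\delta]\,\hat a_e[x+\delta]\qquad(i\in[K],\ x\in[h]^s).\tag{3}$$

*Proof.* In the subfield, fix a set $E$ of $h+1$ elements and distinct elements $\theta_0,\dots,\theta_{K-1}$. For $\alpha\in E^s$ let
$$V(\alpha)=\prod_{l=1}^s(E\setminus\{\alpha_l\}).$$
We choose boxes $V_i=V(\alpha^{(i)})$ for $i\in[K]$ so that each point of $E^s$ lies in at most $D$ of them. Choose them in turn, each by exhaustive search, to minimize $\sum_y2^{\operatorname{load}(y)}$, where $\operatorname{load}(y)$ counts the boxes chosen so far that contain $y$.

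A random box contains a given point with probability $(h/(h+1))^s\le1/K$. So each step multiplies the sum by at most $1+1/K$, and the final sum is less than $3(h+1)^s$. Every load is therefore at most $D$. Within the stated set-up time we also list the boxes containing each point.

Let $\psi_i(Y)=\prod_l(Y_l-\alpha^{(i)}_l)$. On $E^s$ this polynomial is nonzero exactly on $V_i$. Define $\varphi_{i,e}[\delta]$ to be the coefficient of $Y^\delta$ in $\theta_i^e\psi_i(Y)$. We compute the arrays in three steps.

1. For each $i$, find weights $c_i:V_i\to R$ such that $a_i[x]=\sum_{y\in V_i}c_i(y)y^x$ for all $x\in[h]^s$. This system is a Kronecker product of $s$ invertible $h\times h$ Vandermonde matrices. Solving it one axis at a time takes $O^*(h^s)$ time.
2. For each $y\in E^s$, interpolate a polynomial $\sum_{e\in[D]}\eta_e(y)X^e$ that takes the value $c_i(y)/\psi_i(y)$ at $X=\theta_i$ whenever $y\in V_i$. There are at most $D$ such conditions.
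3. Compute $\hat a_e[x]=\sum_{y\in E^s}\eta_e(y)y^x$ for all $x\in[h+1]^s$, again one axis at a time.

Since $Kh^s\le(h+1)^s$, the total time is $O^*((h+1)^s)$. The right side of (3) equals
$$\sum_{y\in E^s}\Big(\sum_e\eta_e(y)\theta_i^e\Big)\psi_i(y)\,y^x=\sum_{y\in V_i}c_i(y)\,y^x=a_i[x].\qquad∎$$

**Packing the correlations.** An *instance* is a pair of arrays $\hat a$ on $[h+1]^s\times[h]^s$ and $\hat b$ on $[h]^s\times[h+1]^s$. Its *correlation* is the table
$$C[\delta,\delta']=\sum_{x,y\in[h]^s}\hat a[x+\delta,y]\ \hat b[x,y+\delta']\qquad(\delta,\delta'\in\{0,1\}^s).$$

Divide $2s$ coordinates into $\nu=\lceil s/h^2\rceil$ groups of sizes $2s_1,\dots,2s_\nu$, with $1\le s_l\le h^2$. Write $\langle\cdot,\cdot\rangle_l$ for the inner product over group $l$. Let $\Sigma$ be the set of $\sigma\in\{0,1\}^{2s}$ with exactly $s_l$ ones in group $l$ for every $l$. For $\sigma\in\Sigma$ let
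$$U_\sigma=\{u\in\mathbb Z_p^{2s}:\langle u,\sigma\rangle_l=0\text{ for every }l\}.$$
Each equation determines one coordinate, so there are $m=|\Sigma|\,p^{2s-\nu}$ pairs $(\sigma,u)$ with $u\in U_\sigma$. We use these pairs to label $m$ instances.

Write $(x,y)_\sigma$ for the vector that has $x$ in the positions where $\sigma$ is $1$ and $y$ in the others, each in order. Let $\mathbf 1$ be the all-ones vector. We place instance $(\sigma,u)$ into two arrays on $G$ by
$$\mathcal A\big[(x,\ y+(h+1)\mathbf 1)_\sigma,\ u+\sigma\big]=\hat a[x,y],\qquad\mathcal B\big[(x,\ y+h\mathbf 1)_\sigma,\ u\big]=\hat b[x,y].$$
All other entries are zero. No position is used twice. In $\mathcal A$, the first component has a coordinate at most $h$ exactly where $\sigma$ is $1$. In $\mathcal B$ the same holds with $h-1$. So a position determines $\sigma$, and then $u$, $x$ and $y$.

**Lemma 5.** *The sum of the correlations of $m$ instances can be computed in time $O^*(|G|)$. Moreover,*
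$$q^{-4\nu}|G|\le m\,h^s(h+1)^s\le|G|.\tag{4}$$

*Proof.* Compute $\mathcal C[z]=\sum_{z'\in G}\mathcal A[z'+z]\,\mathcal B[z']$ for all $z\in G$, using Fourier transforms along each of the $4s$ axes. This takes time $O^*(|G|)$. We claim that for $\tau\in\Sigma$, the entry at
$$z=\big((\delta,\mathbf 1-\delta')_\tau,\ \tau\big)$$
is the sum of $C[\delta,\delta']$ over the instances $(\tau,u)$ with $u\in U_\tau$.

Suppose this offset pairs a position of $\mathcal B$ from instance $(\sigma,u)$ with a position of $\mathcal A$ from instance $(\sigma',u')$. The first component of $z$ has entries $0$ and $1$, so it moves a coordinate that is at most $h-1$ to one that is at most $h$. Hence $\sigma\le\sigma'$ coordinatewise. Both have $s$ ones, so $\sigma=\sigma'$.

The second component gives $u'+\sigma=u+\tau$. Taking the inner product with $\sigma$ over group $l$ gives $s_l\equiv\langle\tau,\sigma\rangle_l\pmod p$. Both sides are integers between $0$ and $h^2<p$, so they are equal. Thus $\tau=\sigma$, and then $u'=u$.

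Now consider one such instance. On the coordinates where $\sigma$ is $1$, index $x\in[h]^s$ of $\hat b$ is paired with index $x+\delta$ of $\hat a$. On the other coordinates, index $y\in[h]^s$ of $\hat a$ is paired with position $y+(h+1)\mathbf 1-(\mathbf 1-\delta')$ of $\mathcal B$, which holds index $y+\delta'$ of $\hat b$. These are exactly the terms of $C[\delta,\delta']$, which proves the claim. Summing over $\tau$ for all $\delta,\delta'$ takes at most $16^s\le|G|$ additions.

The upper bound in (4) holds because the placements in $\mathcal A$ are disjoint. For the lower bound, we have
$$|\Sigma|=\prod_l\binom{2s_l}{s_l}\ge\frac{4^s}{(2h^2+1)^\nu}.$$
Since $4h(h+1)=q^2-1$,
$$\frac{m\,h^s(h+1)^s}{|G|}\ge\frac{(1-q^{-2})^s}{((2h^2+1)p)^\nu}\ge\left(\frac{3/4}{(2h^2+1)q^2}\right)^{\nu}\ge q^{-4\nu}.$$
The middle step uses $s\le\nu h^2$ and $(1-q^{-2})^{h^2}\ge3/4$. ∎

**Proof of Theorem 3.** Let $M=mh^{2s}$. View row $i$ of $A$ as $m$ arrays $a_i[x,y]$ on $[h]^s\times[h]^s$, one for each label $(\sigma,u)$. View the rows of $B$ in the same way, as arrays $b_i[x,y]$.

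For each label, apply Lemma 4 to the arrays $a_i[\cdot,y]$ for every $y$, and to the arrays $b_i[x,\cdot]$ for every $x$, always with the same filters. This gives arrays $\hat a_e$ and $\hat b_{e'}$ such that every pair $(\hat a_e,\hat b_{e'})$ is an instance. By (4) the total time is $O^*(|G|)$. The set-up is also within this bound, since $K(h+1)^{2s}\le|G|$.

For each of the $D^2$ pairs $(e,e')$, Lemma 5 gives the sum $C_{e,e'}$ of the correlations over all labels. Substituting (3) for both rows gives
$$(AB^{\mathsf T})[i,i']=\sum_{e,e'}\ \sum_{\delta,\delta'}\varphi_{i,e}[\delta]\ \varphi_{i',e'}[\delta']\ C_{e,e'}[\delta,\delta'].$$
Evaluating all these sums takes $O(K^2D^24^s)$ ring operations, which is $O^*(|G|)$ by (2).

The time and space are therefore $O^*(|G|)$. On one hand, $|G|=q^{6s}=t^{O(tw)}$. On the other hand, (2) and (4) give $|G|\le2q^{4\nu}KM$, where $\nu\le w/t+1$. These are the two bounds of the theorem. ∎

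## 6 Sumcheck with Two Factors

We now choose the phase widths and prove the main upper bound.

**Theorem 4.** *Over every field and for every $1\le k\le\log N$, there is a deterministic streaming prover for a product of two multilinear polynomials with time $O(N(k+\log\log\log N))$ and space $O(N^{1/k}+\log N)$.*

Let $L=\lfloor n/k\rfloor$, and let $C_0\ge3$ be a sufficiently large constant. When $j$ rounds are complete, put $\rho=\min(j,L/j)$, with $\rho=0$ for $j=0$. The prover chooses its next phase as follows.

- If $\rho<C_0$, it runs a *plain phase* of width $\max(1,\min(j,\lfloor L/2\rfloor))$, shortened if necessary to end at round $n$.
- If $\rho\ge C_0$, it runs a *fast phase* of width $w=\lceil j\rho^{1/4}\rceil$, using Theorem 3 with $t=\lceil\sqrt\rho\,\rceil$.

A fast phase has $j+w\le j\rho\le L\le n$, so it never needs shortening. Lemma 3 shows that all messages are correct.

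**Lemma 6.** *Each phase takes time $O(N)$ and space $O(2^L+n)$. There are $O(k+\log\log n)$ phases.*

*Proof.* A plain phase has $w\le\max(1,j)$ and $K^2\le\max(4,2^L)$, so the bounds follow from Section 4.

In a fast phase we have $j\ge\rho\ge C_0$. If $C_0$ is large enough, then
$$c\log(tw)+c\,\frac wt\log t=O\!\left(\log j+j\rho^{-1/4}\log\rho\right)\le j$$
and
$$c\,tw\log t=O\!\left(j\rho^{3/4}\log\rho\right)\le j\rho\le L.$$
Theorem 3 therefore gives $T_0,S_0\le\min(2^jKM,\,2^L)$. By Lemma 3 the phase takes time $O(N+2^L)=O(N)$ and space $O(2^L+n)$.

A plain phase has $j<C_0$ or $j>L/C_0$. There are $O(1)$ phases of the first kind. Each phase of the second kind, except possibly the last, has width at least $L/C_0$. Since $L\ge n/(2k)$, there are $O(k)$ of them.

A fast phase with $j\le\sqrt L$ has $\rho=j$, and it raises $j$ to at least $j^{5/4}$. A fast phase with $j>\sqrt L$ has $\rho=L/j$, and it lowers $L/j$ to at most $(L/j)^{3/4}$. In both cases $3\le\rho\le\sqrt L$, so there are $O(\log\log n)$ fast phases. ∎

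Since $n=\log N$ and $2^L\le N^{1/k}$, Lemma 6 proves Theorem 4.

## A Two Factors: Further Results

**Using more space.** If the space only has to be well below $N$, the overhead drops to an iterated logarithm.

**Theorem 5.** *For every constant $0<\varepsilon<1$, there is a streaming prover for two factors with time $O(N\log^*N)$ and space $O(N/2^{(\log N)^{1-\varepsilon}})$.*

*Proof.* Assume $n$ is large, and let $L=\lfloor n/2\rfloor$. Run phases of width one until $j\ge3c$. Then, while $j<L^{1/3}$, use Theorem 3 with
$$t=w=\min\left(\lfloor2^{j/(3c)}\rfloor,\ \lceil L^{1/3}\rceil\right).$$
The cost per entry is at most $w^{3c}\le2^j$, and a batch costs at most $w^{cw^2}\le2^L$. So each of these phases takes time $O(N)$. Their widths grow exponentially in $j$ until they reach $L^{1/3}$, so there are $O(\log^*N)$ of them.

Continue with the fast phases of Section 6 until $j\ge n^{1-\varepsilon}$. The condition $\rho\ge C_0$ holds throughout, and the two recurrences in Lemma 6 show that $O(1+\log(1/\varepsilon))$ phases suffice. One more pass stores the tables of $f_1$ and $f_2$ with the first $j$ variables fixed to the challenges. Each has $N/2^j$ entries. The standard prover, which halves the tables in every round, finishes in linear time and space on these tables. ∎

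**An additional product weight.** Applications often multiply the summand by a weight $\prod_i\mu_i(x_i)$ with given affine functions $\mu_i$, such as the equality polynomial. Theorems 4 and 5 still hold, because the weight can be split across the variables as in [10].

In Lemma 3, scale column $b$ of the first matrix by $\prod_{i>j+w}\mu_i(b_{i-j-w})$. Keeping suffix products as $b$ advances takes amortized constant time per column and space $O(n)$. In (1), multiply the term for $a$ by the weight of its remaining window variables, and multiply the whole sum by $\mu_{j+1}(X)\prod_{i\le j}\mu_i(r_i)$.

A sum of a constant number of such expressions is handled term by term. This covers the summand $\operatorname{eq}(\tau,x)\,(f_1(x)f_2(x)-f_3(x))$ used in Spartan [16], given streams for its three tables.
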